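\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Interior regularity on weakly pseudoconvex domains]
{Interior regularity for homogeneous complex Monge-Amp\`ere equations on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

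\begin{abstract}
We show that the interior $C^{1,1}$ theorem of Bedford and Taylor for $(dd^cu)^n=0$ does not extend to weakly pseudoconvex domains. For every $k$, there are a $B$-regular domain in $\C^{k+2}$ and boundary data, both of class $C^k$, whose solution is not differentiable at an interior point. On convex domains with $C^{1,1}$ boundary, we prove an interior $C^{1,\alpha}$ estimate with no lower bound on the curvature, and we reach $\alpha=1$ when the domain is circular or close to circular.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{MA}
\begin{split}
(dd^cu)^n&=0\quad\text{in }\ \Omega,\\
u&=\varphi\quad\text{on }\ \p\Omega,
\end{split}
\end{equation}
where $\Omega\subset\C^n$, $n\geq2$, is a bounded domain with $C^1$ boundary, $\varphi$ is continuous, and $u$ is plurisubharmonic (psh). By the solution of \eqref{MA} we mean the Perron-Bremermann envelope
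\begin{equation}\label{PB}
u=\sup\Big\{v\ :\ v\text{ is psh in }\Omega,\ \ \limsup_{z\to\xi}v(z)\leq\varphi(\xi)\text{ for all }\xi\in\p\Omega\Big\}.
\end{equation}
The domain is called \emph{$B$-regular} if, for every continuous $\varphi$, this envelope is continuous on $\overline\Omega$ and equals $\varphi$ on $\p\Omega$ (see \cite{Si,Bl96}).

Bedford and Taylor \cite{BT} proved that $u\in C^{1,1}_{\rm loc}(\Omega)$ when $\Omega$ is a ball and $\varphi\in C^{1,1}$. Their argument uses the automorphisms of the ball. Krylov \cite{Kr} obtained $u\in C^{1,1}(\overline\Omega)$ on strictly pseudoconvex domains with $\p\Omega,\varphi\in C^{3,1}$, and analytic proofs of both estimates were recently given by Dinew and Sroka \cite{DS}. Zhou \cite{Zh} extended the interior theorem, with $\varphi\in C^{1,1}$, to all strictly pseudoconvex domains of class $C^3$.

Much less is known on weakly pseudoconvex domains. H\"older continuity has been proved under various finite type conditions \cite{Co,Li,BB}, and interior estimates in convex domains were studied by B\l ocki \cite{Bl00}. Bharali and Masanta \cite{BM} recently showed that, for the equation with a positive right hand side, $C^{1,1}(\overline\Omega)$ regularity fails for some smooth data on every smooth $B$-regular domain that is not strictly pseudoconvex. Their obstruction lies at the boundary and gives no information about the interior.

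For the real equation $\det D^2u=0$, the curvature of the boundary plays no role in the interior. The solution is locally $C^{1,1}$ on any bounded convex domain as soon as $\p\Omega,\varphi\in C^{1,1}$; see \cite{TU,OS,DF,CTW}. It is therefore natural to ask whether the interior regularity of Bedford and Taylor also survives when the Levi form is allowed to degenerate.

Two standard examples show what can be expected.

\begin{example}
In the unit ball of $\C^2$, the solution with $\varphi=(|z_1|^2-\frac12)^2$ is
\[
u=\big(\max\{0,\ |z_1|^2-\tfrac12,\ |z_2|^2-\tfrac12\}\big)^2,
\]
which is not $C^2$ (see \cite{GS}). Thus $C^{1,1}$ is the best possible interior regularity.
\end{example}

\begin{example}
On $\Omega=\{|z_1|^2+|z_2|^{2k}<1\}$, $k\geq2$, the solution with $\varphi=-|z_2|^2$ is $u=-(1-|z_1|^2)^{1/k}$. It is only $C^{1/k}$ up to the boundary, but it is smooth in $\Omega$.
\end{example}

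Our first result answers the question in the negative. A degeneracy of the Levi form can create a corner in the interior.

\begin{theorem}\label{mt-1}
Let $n\geq3$ and $\alpha\in(0,1)$. There exist a bounded complete circular domain $\Omega\subset\C^n$ with $\p\Omega\in C^{n-2,\alpha}$ and a function $\varphi\in C^{n-2,\alpha}(\p\Omega)$ with the following properties.
\begin{itemize}
\item[$(i)$] $\Omega$ is $B$-regular and has a psh defining function. Outside a topological $2$-torus $W\subset\p\Omega$, both $\p\Omega$ and $\varphi$ are $C^\infty$, and $\p\Omega$ is strictly pseudoconvex.
\item[$(ii)$] The solution $u$ of \eqref{MA} is not differentiable at the point $(1,0,\dots,0)\in\Omega$, and it is not $W^{2,3}$ in any neighbourhood of this point.
\end{itemize}
\end{theorem}

For $n\geq6$, these data satisfy all the hypotheses of the theorems of Krylov and Zhou except strict pseudoconvexity along $W$. Moreover, no finite order of smoothness of $\p\Omega$ and $\varphi$ guarantees interior $C^1$ regularity in all dimensions.

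Our second result shows that convexity rules out such corners. The exponent we obtain depends on the following quantity.

\begin{definition}
Let $\Omega$ be a bounded convex domain containing $0$, and let $\gamma\geq1$ be the least number such that $e^{it}\Omega\subset\gamma\Omega$ for all $t\in\R$. The \emph{angle} of $\Omega$ is
\[
\theta_\Omega=\arccos(1/\gamma)\in[0,\pi/2).
\]
\end{definition}

The angle is invariant under complex linear maps, and it vanishes exactly when $\Omega$ is circular. If $B_r(0)\subset\Omega\subset B_R(0)$, then $\cos\theta_\Omega\geq r/R$.

\begin{theorem}\label{mt-2}
Let $\Omega\ni0$ be a bounded convex domain with $\p\Omega\in C^{1,1}$, and let $\varphi\in C^{1,1}(\p\Omega)$. Suppose that $\alpha\in(0,1]$ satisfies
\begin{equation}\label{alpha}
(1+\alpha)\,\theta_\Omega<\frac\pi2.
\end{equation}
Then the solution $u$ of \eqref{MA} satisfies, for every $\Omega'\Subset\Omega$,
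\[
\|u\|_{C^{1,\alpha}(\Omega')}\leq C\|\varphi\|_{C^{1,1}(\p\Omega)},
\]
where $C$ depends only on $\alpha$, $\Omega$ and $\Omega'$. In particular, $u\in C^{1,1}_{\rm loc}(\Omega)$ if $\theta_\Omega<\pi/4$.
\end{theorem}

Condition \eqref{alpha} always holds for some $\alpha>0$, and the boundary may contain flat pieces. The case $\alpha=1$ covers the unit ball of every complex norm with $C^{1,1}$ boundary. It also covers every convex $C^{1,1}$ domain lying between concentric balls of radii $r$ and $R<\sqrt2\,r$. We know of no earlier interior $C^{1,\alpha}$ estimate for arbitrary data on general convex domains.

The domain in Theorem \ref{mt-1} is circular, so convexity cannot be replaced by pseudoconvexity in Theorem \ref{mt-2}. The assumption $\p\Omega\in C^{1,1}$ is also needed.

\begin{example}
Let $\beta\in(0,1)$. The domain $\Omega=\{|z_1|^2+|z_2|^{1+\beta}<1\}$ is convex and circular, with $\p\Omega\in C^{1,\beta}$. For $\varphi=1-|z_1|^2$ the solution is $u=|z_2|^{1+\beta}$, which is not locally $C^{1,1}$.
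\end{example}

We derive Theorem \ref{mt-2} from a statement about obstacles. The \emph{psh envelope} of $\psi\in C(\overline\Omega)$ is
\begin{equation}\label{env}
P\psi=\sup\{v\ :\ v\text{ is psh and }v\leq\psi\text{ in }\Omega\}.
\end{equation}

\begin{theorem}\label{mt-3}
Let $\Omega$ and $\alpha$ be as in Theorem \ref{mt-2}, and let $\psi\in C^{1,1}(\overline\Omega)$. Then for every $\Omega'\Subset\Omega$,
\[
\|P\psi\|_{C^{1,\alpha}(\Omega')}\leq C\|\psi\|_{C^{1,1}(\overline\Omega)},
\]
where $C$ depends only on $\alpha$, $\Omega$ and $\Omega'$.
\end{theorem}

\begin{remark}
Theorem \ref{mt-1} rests on a psh function $h$ that is negative on an analytic disc and vanishes to high order on the boundary of the disc. The Hopf lemma does not apply, because the disc is not Lipschitz up to its boundary. This is a complex relative of Whitney's function that is not constant on a connected set of critical points \cite{Wh}. The disc is obtained from a polynomial map, in the manner of a B\"ottcher coordinate.

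For Theorem \ref{mt-3}, we replace the automorphisms used in \cite{BT} by a deformation adapted to each of Poletsky's discs \cite{Po}. Deforming discs through a Riemann-Hilbert problem is a classical device (see \cite{Le}). The linear fractional correction in \eqref{Yprime} below is modelled on the parametrisation of solutions of the Nehari problem \cite{AAK}.
\end{remark}

\begin{remark}
Two questions are not settled here. The smoothness in Theorem \ref{mt-1} grows with the dimension, and we do not know whether a corner can occur when $\p\Omega$ and $\varphi$ are $C^\infty$. We also do not know whether Theorem \ref{mt-2} holds with $\alpha=1$ when $\theta_\Omega\geq\pi/4$.
\end{remark}

Section \ref{S2} collects the tools that we need. The function $h$ is constructed in Section \ref{S3}, and Theorem \ref{mt-1} is deduced in Section \ref{S4}. Section \ref{S5} treats convex domains and contains the proofs of Theorems \ref{mt-3} and \ref{mt-2}. Two computations concerning the polynomial map are left to the appendix.

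\section{Preliminaries}\label{S2}

We write $\D$ for the unit disc and $\T=\p\D$. Integrals and $L^p$ norms on $\T$ are taken with respect to normalised arc length. The disc algebra is denoted by $A(\D)$.

Since $\p\Omega\in C^1$, the function $\varphi$ has a continuous harmonic extension, and every competitor in \eqref{PB} lies below it. Hence $u$ is psh and $\limsup_{z\to\xi}u(z)\leq\varphi(\xi)$. If also $\liminf_{z\to\xi}u(z)\geq\varphi(\xi)$ for all $\xi\in\p\Omega$, then $u\in C(\overline\Omega)$ by Walsh's theorem \cite{Wa}.

For $\kappa>0$, the \emph{regularised maximum} is
\[
M_\kappa(a,b)=\tfrac12\big(a+b+\chi(a-b)\big),
\]
where $\chi$ is smooth, even and convex, with $\chi(t)=|t|$ for $|t|\geq\kappa$. We have $M_\kappa\geq\max$, with equality when $|a-b|\geq\kappa$. The regularised maximum of two psh functions is psh, and it is smooth and strictly psh wherever both functions are.

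The envelope \eqref{env} is psh and can be computed with analytic discs.

\begin{theorem}[\cite{Po}]\label{poletsky}
Let $\Omega\subset\C^n$ be a bounded domain and $\psi\in C(\overline\Omega)$. Then
\[
P\psi(z)=\inf_f\int_\T\psi\circ f,
\]
where $f$ runs over the maps that are holomorphic near $\overline\D$ and satisfy $f(\overline\D)\subset\Omega$ and $f(0)=z$.
\end{theorem}

By dilation, $P\psi(f(0))\leq\int_\T\psi\circ f$ also holds for all $f\in A(\D)^n$ with $f(\overline\D)\subset\Omega$.

For subharmonic functions, a one-sided bound on second differences is enough for regularity.

\begin{lemma}\label{second}
Let $u$ be bounded and subharmonic in $\Omega$, let $U\Subset\Omega$ be open, and let $\alpha\in(0,1]$. Assume that
\[
u(z+w)+u(z-w)-2u(z)\leq C_0|w|^{1+\alpha}\quad\text{for }z\in U,\ |w|\leq r_0.
\]
Then $\|u\|_{C^{1,\alpha}(U')}\leq C(C_0+\sup|u|)$ for every $U'\Subset U$, with $C$ independent of $u$.
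\end{lemma}

\begin{proof}
If $\alpha=1$, the mollifications of $u$ satisfy $D^2u_\eps\leq C_0I$ and $\Delta u_\eps\geq0$. Hence $|D^2u_\eps|\leq CC_0$.

Let $\alpha<1$. Averaging over $|w|=r$ and using Jensen's formula, we find that the measure $\nu=\Delta u$ satisfies $\nu(B_{r/2}(z))\leq CC_0r^{2n-1+\alpha}$. Locally, $u$ is the sum of a harmonic function and a Newtonian potential of $\nu$. The first and second derivatives of the kernel are $O(|z|^{1-2n})$ and $O(|z|^{-2n})$. To estimate $Du(z)-Du(z')$, use the first bound in $B_{2|z-z'|}(z)$ and the second one outside this ball. Summing over dyadic annuli gives $O(|z-z'|^\alpha)$.
\end{proof}

For a real H\"older continuous function $a$ on $\T$, let $\cS a\in A(\D)$ be its Schwarz integral. Thus $\cS a=a+i\tilde a$ on $\T$, and $\cS a(0)=\int_\T a$. The next lemma is the easy half of the Helson-Szeg\H o theorem \cite{HS}, combined with the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}. The latter states that, for $1<q<\infty$ and a weight $\omega\in A_q$, conjugation is bounded on $L^q(\omega)$, with a norm controlled by $q$ and the $A_q$ constant.

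\begin{lemma}\label{weight}
Let $\theta$ be H\"older continuous on $\T$ with $|\theta|\leq\theta_0$, and let $p\geq1$ satisfy $p\theta_0<\pi/2$. Then each of the weights $\omega=e^{\pm p\tilde\theta}$ satisfies
\[
\int_\T\omega\leq C,\qquad \int_\T|\cS a|^{2p}\omega\leq C\int_\T|a|^{2p}\omega,
\]
where $C$ depends only on $p$ and $\theta_0$.
\end{lemma}

\begin{proof}
The holomorphic function $g=\exp(\mp ip\,\cS\theta)$ has $|g|=\omega$ on $\T$, $|g(0)|=1$ and $|\arg g|\leq p\theta_0$. Since $\omega\leq\re g/\cos p\theta_0$ on $\T$, the Poisson integral of $\omega$ is at most $|g|/\cos p\theta_0$. Evaluating at $0$ gives the first bound. Likewise, the Poisson integral of $1/\omega$ is at most $|g|^{-1}/\cos p\theta_0$. The product of the two Poisson integrals is therefore bounded, so $\omega\in A_2\subset A_{2p}$ with a controlled constant.
\end{proof}

\section{A plurisubharmonic function with a critical curve}\label{S3}

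The aim of this section is the following result.

\begin{theorem}\label{thm-h}
Let $m\geq2$, $\alpha\in(0,1)$ and $s=m-1+\alpha$. There exist a map $\Phi\in A(\D)^m$ and a psh function $h\in C^{m-1,\alpha}_{\rm loc}(\C^m)$ such that $\Phi(0)=0$, $\Phi'(0)=(1,0,\dots,0)$, the set $K=\Phi(\T)$ is a Jordan curve, and
\begin{itemize}
\item[$(i)$] $h$ is smooth and strictly psh in $\C^m\setminus K$;
\item[$(ii)$] $|h(x)|\leq C\dist(x,K)^s$ near $K$;
\item[$(iii)$] $h\circ\Phi<0$ in $\D$.
\end{itemize}
\end{theorem}

\subsection{A polynomial map}
Fix an integer $N$ so large that $256N^{s/m-1}<1$, and set
\[
\tau=\frac8N,\qquad \Lambda=(32N)^{1/m}.
\]
Then $N>256$ and
\begin{equation}\label{tauL}
\tau\Lambda^s<1.
\end{equation}
Write $x=(x_0,\dots,x_{m-1})$ and $|x|_\infty=\max_j|x_j|$, and define
\begin{equation}\label{F}
F(x)=\big(x_1,\dots,x_{m-1},\,8(x_1-x_0^N)\big).
\end{equation}
The iterates of $F$ are $F^j(x)=(x_j,\dots,x_{j+m-1})$, where the coordinates of $x$ are continued by the recursion
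\begin{equation}\label{rec}
x_{j+1}=x_j^N+\tfrac18x_{j+m},\qquad j\geq0.
\end{equation}
The map $F$ will act on our disc as $\zeta\mapsto\zeta^N$, while it stretches lengths in $\C^m$ by no more than $\Lambda$. The gap between $N$ and $\Lambda$ is the source of the smoothness of $h$.

Consider the compact sets
\[
X=\{x:\ |x_j|\leq2\text{ for all }j\geq0\},\qquad K=\{x\in X:\ |x_j|\geq\tfrac12\text{ for all }j\geq1\}.
\]
Both are mapped into themselves by $F$. On $X$ we have $|x_{j+1}-x_j^N|\leq\frac14$, and hence
\begin{equation}\label{onX}
|x_j|^N\leq\tfrac94,\qquad
|x_{j+1}|\geq\tfrac12\ \Rightarrow\ |x_j|^N\geq\tfrac14,\qquad
|x_j|\leq\tfrac12\ \Rightarrow\ |x_{j+1}|<\tfrac12.
\end{equation}
Lemma \ref{disc} in the appendix provides $\Phi\in A(\D)^m$ with $\Phi(\overline\D)\subset X$, $\Phi(0)=0$ and $\Phi'(0)=(1,0,\dots,0)$, which maps $\T$ homeomorphically onto $K$.

\begin{lemma}\label{start}
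There exist a bounded open set $V\subset\C^m$, a smooth strictly psh function $h_0$ on $\C^m$, and $\kappa>0$ such that
\begin{itemize}
\item[$(a)$] $x_0\neq0$ and $|x_0|^{N-1}<3$ on $\overline V$;
\item[$(b)$] $F(\p V)\cap\overline V=\emptyset$, $K\subset V$, and $K=\{x: F^j(x)\in\overline V\text{ for all }j\geq0\}$;
\item[$(c)$] $h_0<-2\kappa$ on $X$, and $h_0>\tau h_0\circ F+\kappa$ on $\p V$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rec}, $|x_j|\leq136\max\{1,|x|_\infty\}^N$ for $j\leq2m-1$. Iterating this bound, we get
\[
\log^+|F^j(x)|_\infty\leq CN^{j/m}(1+\log^+|x|_\infty).
\]
Since $2\tau N^{1/m}\leq16/\sqrt N<1$, the series
\[
G(x)=\sum_{j=0}^\infty(2\tau)^j\log^+\frac{|F^j(x)|_\infty}2
\]
converges locally uniformly. Its sum is continuous, psh and proper, and $\{G=0\}=X$. Moreover,
\begin{equation}\label{G}
G\geq2\tau\,G\circ F,\quad\text{with equality where }|x|_\infty\leq2.
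\end{equation}

Let $V=\{G<\eps,\ |x_1|>\frac12\}$. The compact sets $\{G\leq\eps\}$ decrease to $X$ as $\eps\to0$. By \eqref{onX}, we can therefore fix $\eps>0$ so that $(a)$ holds, $|x|_\infty<2$ on $\overline V$, and $|x_2|<\frac12$ on $\overline V\cap\{|x_1|=\frac12\}$.

Let $x\in\p V$. If $G(x)=\eps$, then $G(F(x))>\eps$ by \eqref{G}. Otherwise $|x_1|=\frac12$, and then $|x_2|<\frac12$. In both cases $F(x)\notin\overline V$. An orbit that stays in $\overline V$ belongs to $K$ by the definition of $K$. Conversely, $F(K)\subset K\subset V$ by \eqref{onX}. This proves $(b)$.

For $(c)$, put
\[
g(x)=N\log\max\{|x_0|,\tfrac12\}-\log4.
\]
By \eqref{onX}, $g<0$ on $X$. At a point of $\p V\cap X$ we have $|x_1|=\frac12$, so that
\[
g(x)\geq-4\log2,\qquad \tau g(F(x))\leq-\tau N\log2=-8\log2.
\]
Thus $g-\tau g\circ F>0$ on $\p V\cap\{G=0\}$. By \eqref{G}, the psh function $\tilde h=g+AG$ satisfies
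\[
\tilde h-\tau\tilde h\circ F\geq g-\tau g\circ F+\tfrac A2G.
\]
The right hand side is positive on the compact set $\p V$ if $A$ is large. Also $\tilde h=g<0$ on $X$. These two strict inequalities persist if we mollify $\tilde h$ slightly and add a small multiple of $|x|^2$. This gives $h_0$ and $\kappa$.
\end{proof}

\subsection{The iteration}
Starting from $h_0$, we define
\begin{equation}\label{hj}
h_{j+1}=\begin{cases}
M_\kappa(h_0,\ \tau h_j\circ F)&\text{in }V,\\
h_0&\text{in }\C^m\setminus V.
\end{cases}
\end{equation}
Near $\p V$ we have $h_j\circ F=h_0\circ F$ by $(b)$, and so $h_{j+1}=h_0$ there by $(c)$. By $(a)$, $F$ is locally biholomorphic in $V$. It follows by induction that each $h_j$ is smooth and strictly psh in $\C^m$.

Let
\[
V_j=\{x:\ F^i(x)\in V\text{ for }0\leq i\leq j\}.
\]
These sets are open neighbourhoods of $K$, and their closures decrease to $K$ by $(b)$.

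\begin{lemma}\label{selfsim}
For all $j\geq0$ we have $h_{j+1}=h_j$ outside $V_j$. There is an integer $J$ such that, for all $i\geq0$,
\begin{equation}\label{ss}
h_{J+i}=\tau^ih_J\circ F^i\quad\text{and}\quad h_{J+i+1}=\tau^ih_{J+1}\circ F^i\quad\text{in }V_{J+i}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear for $j=0$. If $j\geq1$ and $x\notin V_j$, then either $x\notin V$ or $F(x)\notin V_{j-1}$. So the claim follows from \eqref{hj} by induction.

Choose $B>0$ with $h_0\geq-B$ on $\overline V$. In $V$ we have $h_j\geq h_0\geq-B$ and $h_{j+1}\geq\tau h_j\circ F$. Hence, for $x\in V_J$ and $j\geq J\geq1$,
\[
\tau h_j(F(x))\geq\tau^Jh_{j-J+1}(F^J(x))\geq-B\tau^J.
\]
Take $J$ so large that $B\tau^J<\kappa$ and $h_0<-2\kappa$ in $V_J$. Then the second entry of $M_\kappa$ in \eqref{hj} exceeds the first by more than $\kappa$, so
\[
h_{j+1}=\tau h_j\circ F\quad\text{in }V_J,\quad\text{for all }j\geq J.
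\]
If $x\in V_{J+i}$, then $x,F(x),\dots,F^i(x)\in V_J$. Applying the last identity $i$ times gives \eqref{ss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-h}]
By Lemma \ref{selfsim}, the smooth function $g_i=h_{J+i+1}-h_{J+i}$ equals $\tau^i(h_{J+1}-h_J)\circ F^i$ in $V_{J+i}$ and vanishes elsewhere. Lemma \ref{deriv}$(i)$ gives
\[
\|g_i\|_{C^l(\C^m)}\leq C(\tau\Lambda^l)^i,\qquad l=0,\dots,m.
\]
Interpolating between $l=m-1$ and $l=m$, we obtain $\|g_i\|_{C^{m-1,\alpha}}\leq C(\tau\Lambda^s)^i$. By \eqref{tauL}, the functions $h_j$ converge in $C^{m-1,\alpha}$ to a psh function $h$. Since $h=h_j$ outside $\overline{V_j}$, property $(i)$ holds.

By \eqref{ss} and Lemma \ref{deriv}$(i)$, we have $|D^lh_{J+i}|\leq C(\tau\Lambda^l)^i$ on $K$. Letting $i\to\infty$, we see that $h$ and its derivatives up to order $m-1$ vanish on $K$. Taylor's formula now gives $(ii)$.

Finally, $0\in X\setminus V$, so $h(0)=h_0(0)<0$. The subharmonic function $h\circ\Phi$ vanishes on $\T$ and is negative at $0$. The strong maximum principle gives $(iii)$.
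\end{proof}

\section{Proof of Theorem \ref{mt-1}}\label{S4}

Let $m=n-1$, and let $s,\Phi,K,h$ be as in Theorem \ref{thm-h}. We first modify $h$ near infinity. Choose $R$ with $X\subset B_R(0)$. Then choose $C_*$ and $R'>R$ so that the function $\ell=\frac12\log(1+|x|^2)-C_*$ satisfies $\ell\leq-2$ in $B_R(0)$ and $\ell\geq2$ outside $B_{R'}(0)$. Take $\eps>0$ with $\eps|h|<1$ on $\overline{B_{R'}(0)}$, and set
\[
H=M_1(\eps h,\ell)\ \text{ in }B_{R'}(0),\qquad H=\ell\ \text{ elsewhere}.
\]
Then $H=\eps h$ in $B_R(0)$, and $H$ has all the properties of $h$ listed in Theorem \ref{thm-h}.

Write $z=(z_0,z')\in\C\times\C^m$, and use the coordinate $x=z'/z_0$ where $z_0\neq0$. Define
\[
\mu(z)=|z_0|e^{H(x)},\qquad \Omega=\{\mu<1\}.
\]
For large $|x|$ we have $\mu(z)=e^{-C_*}|z|$. So $\mu$ extends to a positive $C^{n-2,\alpha}$ function on $\C^n\setminus\{0\}$, with $\mu(\lambda z)=|\lambda|\mu(z)$. Thus $\Omega$ is a bounded complete circular domain with $\p\Omega\in C^{n-2,\alpha}$.

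The function $\log\mu$ is psh, so $\mu^2-1$ is a psh defining function. Outside the complex cone over $\{1\}\times K$, the function $\log\mu$ is smooth. Its complex Hessian there degenerates only in the radial direction, on which $\p\log\mu$ does not vanish. Hence $\mu^2$ is smooth and strictly psh outside this cone. The cone meets $\p\Omega$ in the topological torus
\[
W=\{e^{i\vartheta}(1,x):\ \vartheta\in\R,\ x\in K\}.
\]

\begin{lemma}\label{Breg}
The domain $\Omega$ is $B$-regular.
\end{lemma}

\begin{proof}
We verify Catlin's property (P) along $W$ and then argue as in \cite{Si}. In the coordinates $(z_0,x)$, consider $|F^{mj}(x)|^2+|z_0|^{2j}$. This function is at most $4m+1$ on $W$. By Lemma \ref{deriv}$(ii)$, its complex Hessian on $W$ is at least $c\min\{4^j,j^2\}$ times the identity. Multiplying by cut-off functions, we obtain $\lambda_j\in C^\infty(\C^n)$ with $0\leq\lambda_j\leq C_0:=4m+2$, whose complex Hessians on $W$ tend uniformly to $+\infty$.

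Let $g\in C^\infty(\C^n)$ and $\eta>0$. For large $j$, the function $g+\eta\lambda_j$ is psh in a neighbourhood $\mathcal N$ of $W$. Since $\mu^2$ is strictly psh near $\p\Omega\setminus\mathcal N$, the function
\[
v=g+\eta(\lambda_j-C_0)+A(\mu^2-1)
\]
is psh near $\{1-\delta\leq\mu\leq1\}$, for some $\delta>0$ and all large $A$. On $\p\Omega$ we have $g-C_0\eta\leq v\leq g$. Let $b<\min_{\p\Omega}g-C_0\eta$, and increase $A$ so that $v<b$ on $\{\mu=1-\delta\}$. Then $\max\{v,b\}$, extended by $b$ to $\{\mu<1-\delta\}$, is psh in $\Omega$ and equals $v$ near $\p\Omega$.

Any continuous boundary function is a uniform limit from below of such functions $g$. Hence its envelope attains the boundary values, and Walsh's theorem completes the proof.
\end{proof}

We now choose the boundary data. Let $d$ be a regularised distance to $K$ \cite[Chapter VI, Theorem 2]{St}. It is smooth outside $K$ and comparable to $\dist(\cdot,K)$, and it satisfies $|D^ld|\leq C_ld^{1-l}$. Hence $d^s\in C^{m-1,\alpha}_{\rm loc}(\C^m)$. Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t$ for $t\leq1$ and $\chi$ constant for $t\geq2$. Since $H$ is bounded below and $|H|\leq Cd^s$ near $K$, a large multiple $\varphi_0$ of $\chi(d^s)$ satisfies
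\begin{equation}\label{phi0}
\max\{0,-H\}\leq\varphi_0\leq C\dist(\cdot,K)^s\quad\text{in }\C^m.
\end{equation}
As $\varphi_0$ is constant for large $|x|$, the formula $\varphi(z)=\varphi_0(z'/z_0)$ defines a function in $C^{n-2,\alpha}(\p\Omega)$ that is smooth outside $W$. Together with Lemma \ref{Breg}, this establishes part $(i)$ of Theorem \ref{mt-1}.

Let $u$ be the solution of \eqref{MA}. It is invariant under $z\mapsto e^{i\vartheta}z$, because $\Omega$ and $\varphi$ are. Therefore
\[
U(x,t)=u(e^t,e^tx),\qquad t<-H(x),
\]
is convex and nondecreasing in $t$, and $U(x,t)\leq\varphi_0(x)$.

\begin{lemma}\label{bounds}
We have $U(x,t)\geq\max\{0,t\}$. There is a constant $C_1$ such that, for $\zeta\in\overline\D$ and $y\in\C^m$ with $|y|\leq1$,
\begin{equation}\label{upper}
U(\Phi(\zeta)+y,\,t)\leq C_1|y|^s\quad\text{whenever }\ t<-C_1|y|^s.
\end{equation}
\end{lemma}

\begin{proof}
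The psh function $\log^+|z_0|$ equals $\max\{0,-H\}$ on $\p\Omega\cap\{z_0\neq0\}$. By \eqref{phi0} it is a competitor in \eqref{PB}, and this gives the lower bound.

On $K+y$, both $H$ and $\varphi_0$ are at most $C_1|y|^s$. By the maximum principle, $H(\Phi+y)\leq C_1|y|^s$ on $\overline\D$. So for $t<-C_1|y|^s$, the closed disc $\zeta\mapsto e^t(1,\Phi(\zeta)+y)$ lies in $\Omega$. On its boundary we have $u\leq\varphi_0(\Phi+y)\leq C_1|y|^s$. A second application of the maximum principle yields \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}$(ii)$]
Let $\zeta\in\D$. Since $H(\Phi(\zeta))<0$, the point $(1,\Phi(\zeta))$ lies in $\Omega$. Lemma \ref{bounds} with $y=0$ gives
\[
U(\Phi(\zeta),t)=0\ \text{ for }t\leq0,\qquad U(\Phi(\zeta),t)\geq t\ \text{ for small }t>0.
\]
Thus $u$ is not differentiable at any of the points $e^{i\vartheta}(1,\Phi(\zeta))$. Taking $\vartheta=0$ and $\zeta=0$ gives the point $(1,0,\dots,0)$.

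Suppose that $u$ is $W^{2,3}$ near this point. Then $U$ is $W^{2,3}$ near $(0,0)$. Fix a small $r_0>0$, and for small $r>0$ let
\[
E_r=\{\Phi(\zeta)+y:\ |\zeta|<r_0,\ C_1|y|^s<r\}.
\]
Since $\Phi'(0)\neq0$, this set has volume at least $cr^{2(m-1)/s}$. For $x\in E_r$, Lemma \ref{bounds} gives $U(x,-5r)\geq0$, $U(x,-r)\leq r$ and $U(x,5r)\geq5r$. By convexity, for almost every such $x$,
\[
U_t(x,-5r)\leq\tfrac14,\qquad U_t(x,5r)\geq\tfrac23,\qquad\text{and so}\qquad \int_{-5r}^{5r}U_{tt}\,dt\geq\tfrac13.
\]
By H\"older's inequality,
\[
\int_{E_r}\int_{-5r}^{5r}|U_{tt}|^3\,dt\,dx\geq c\,r^{-2+2(m-1)/s}.
\]
As $s>m-1$, the right hand side tends to infinity when $r\to0$. This is a contradiction.
\end{proof}

\section{Convex domains}\label{S5}

Let $\Omega$ and $\alpha$ be as in Theorem \ref{mt-2}, and set
\[
p=1+\alpha\in(1,2],\qquad p'=\frac p{p-1}\geq p.
\]
In this section, $\mu$ denotes the Minkowski functional of $\Omega$, which is locally $C^{1,1}$ in $\C^n\setminus\{0\}$. We fix $\delta\in(0,\frac18)$. All constants depend only on $\Omega$, $\alpha$ and $\delta$.

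For $\xi\neq0$, convexity and homogeneity give $d\mu_\xi(v)\leq\mu(v)$ and $d\mu_\xi(\xi)=\mu(\xi)$. Hence there is a real number $b(\xi)$ such that
\begin{equation}\label{b}
d(\log\mu)_\xi(\lambda\xi)=\re\big((1+ib(\xi))\lambda\big)\quad\text{for }\lambda\in\C.
\end{equation}
For $|\lambda|=1$, the left hand side is at most $\mu(\lambda\xi)/\mu(\xi)\leq1/\cos\theta_\Omega$. Therefore $|b|\leq\tan\theta_\Omega$.

By \eqref{alpha}, $c_0:=\cos(\theta_\Omega+\frac\pi{2p'})>0$. Integrating \eqref{b} along $t\mapsto e^{-t\lambda}\xi$, we obtain
\begin{equation}\label{push}
\mu(e^{-\lambda}\xi)\leq e^{-c_0|\lambda|}\mu(\xi)\quad\text{if }\ |\arg\lambda|\leq\frac\pi{2p'}.
\end{equation}

The main step is to deform an arbitrary disc inside $\Omega$, with an error of order $p$ that is uniform over all discs.

\begin{lemma}\label{deform}
Let $f$ be holomorphic near $\overline\D$, with $f(\overline\D)\subset\Omega$. Assume that $z=f(0)$ satisfies $\mu(z)\leq1-3\delta$. Then there is a real linear map $v\mapsto Y_v$ from $\C^n$ to $A(\D)$ such that
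\begin{equation}\label{Y0}
Y_v(0)\in\R,\qquad |Y_v(0)|\leq C|v|,\qquad Y_z(0)\leq1-\delta.
\end{equation}
Moreover, for each $v$ with $|v|\leq r_0$, there is $f_v\in A(\D)^n$ with $f_v(\overline\D)\subset\Omega$ and
\begin{equation}\label{fv}
\int_\T|f_v-f|^2+\int_\T\big|f_v-f-(v-Y_vf)\big|\leq C|v|^p.
\end{equation}
The constants $C$ and $r_0>0$ do not depend on $f$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: The linear problem.}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1-2\delta]$ and $\chi=1$ on $[1-\delta,\infty)$. On $\T$ we define the Lipschitz functions
\[
\beta=\chi(\mu(f))\,b(f),\qquad a_v=\chi(\mu(f))\,d(\log\mu)_f(v),\qquad\theta=\arctan\beta.
\]
Then $|\theta|\leq\theta_\Omega$, and $|a_v|\leq(A-1)|v|$ for a constant $A>1$. Also
\[
a_z\leq\frac{\mu(z)}{1-2\delta}\leq1-\delta.
\]

The function $E=\exp(i\cS\theta)$ satisfies $|E(0)|=1$. On $\T$ we have
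\[
E=k(1+i\beta),\qquad\text{where }\ k=e^{-\tilde\theta}\cos\theta>0.
\]
For a real Lipschitz function $a$, consider the problem
\begin{equation}\label{RH}
\re\big((1+i\beta)Y\big)=a\ \text{ on }\T,\qquad Y\in A(\D),\quad Y(0)\in\R.
\end{equation}
The boundary condition reads $\re(EY)=ka$. Since $\re E(0)=\int_\T k>0$, there is a unique solution, and it satisfies
\begin{equation}\label{sol}
EY=\cS(ka)+ic,\qquad Y(0)=\frac{\int_\T ka}{\int_\T k},\qquad |c|\leq|Y(0)|,
\end{equation}
with $c\in\R$. Let $Y_v$ be the solution for $a=a_v$. As $Y_v(0)$ is an average of $a_v$ with a positive weight, \eqref{Y0} holds.

\smallskip
\noindent\textbf{Step 2: Integral bounds.}
We may assume that $r=|v|>0$. The function $Y=Y_v+Ar$ solves \eqref{RH} with
\[
a=a_v+Ar,\qquad r\leq a\leq2Ar.
\]
Set $Q=EY$ and $S=\cS(1/k)$. Both have positive real part on $\overline\D$. Since $k$ is comparable to $e^{-\tilde\theta}$, Lemma \ref{weight} and \eqref{sol} give
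\[
\int_\T k^{\pm p}\leq C,\qquad \int_\T|Q|^{2p}k^{-p}\leq Cr^{2p},\qquad \int_\T|S|^{2p}k^{p}\leq C.
\]
Note that $|Y|\leq(|Q|k^{-1/2})\,k^{-1/2}$ and $|QS|=(|Q|k^{-1/2})(|S|k^{1/2})$ on $\T$. By the Cauchy-Schwarz inequality, the function $y=|Y|+|QS|$ satisfies
\begin{equation}\label{y}
\int_\T y^p\leq Cr^p.
\end{equation}

\smallskip
\noindent\textbf{Step 3: A bounded correction.}
We have no uniform bound for $Y$ in the sup norm, so we replace it by
\begin{equation}\label{Yprime}
\hat Y=\frac YD,\qquad D=1+LQS,
\end{equation}
where $L\geq1$ is a large constant to be fixed. The function $D=Q\,(1/Q+LS)$ has no zeros on $\overline\D$, so $\hat Y\in A(\D)$. From $E\hat Y=(1/Q+LS)^{-1}$ we get, on $\T$,
\[
\re(E\hat Y)=|E\hat Y|^2\Big(\frac{ka}{|Q|^2}+\frac Lk\Big).
\]
Dividing by $k$, we obtain the identity
\begin{equation}\label{key}
\re\big((1+i\beta)\hat Y\big)=\frac a{|D|^2}+L(1+\beta^2)|\hat Y|^2.
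\end{equation}
In particular, $|\hat Y|\leq1/L$.

Let
\[
\hat f=(1+Ar-\hat Y)f+v.
\]
Then $|\hat f-f|\leq C(r+|\hat Y|)$ with $C$ independent of $L$. We take $L$ large and $r_0$ small. At the points of $\T$ where $\mu(f)<1-\delta$, we then have $\mu(\hat f)<1$. At the remaining points, the segment from $f$ to $\hat f$ lies in $\{\frac12\leq\mu\leq2\}$. There, Taylor's formula, \eqref{b} and \eqref{key} give
\begin{align*}
\log\mu(\hat f)-\log\mu(f)&\leq a-\re\big((1+i\beta)\hat Y\big)+C_1(r^2+|\hat Y|^2)\\
&\leq a\big(1-|D|^{-2}\big)+C_1r^2+(C_1-L)|\hat Y|^2,
\end{align*}
where $C_1$ is independent of $L$. We now fix $L\geq C_1$. Since $|D|\leq1+Ly$, it follows that
\begin{equation}\label{viol}
\log\mu(\hat f)\leq\log\mu(f)+\sigma\quad\text{where }\mu(f)\geq1-\delta,
\end{equation}
with $\sigma=C_2\big(r\min\{1,y\}+r^2\big)$.

We also need to compare $\hat Y$ with $Y$. If $Ly\leq\frac12$, then $|D-1|\leq Ly\leq\frac12$, so $|\hat Y|\leq2y$ and $|\hat Y-Y|\leq2Ly^2$. If $Ly>\frac12$, then $|\hat Y|\leq1/L\leq2y$ and $|\hat Y-Y|\leq3y$. As $1<p\leq2$, in both cases
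\[
|\hat Y|^2+|\hat Y-Y|\leq Cy^p.
\]
Since $\hat f-f-(v-Y_vf)=(Y-\hat Y)f$, the bound \eqref{y} shows that $\hat f$ satisfies \eqref{fv}.

\smallskip
\noindent\textbf{Step 4: Moving the disc back into $\Omega$.}
The function $\sigma$ is positive and H\"older continuous on $\T$. Since $\min\{1,y\}^{p'}\leq y^p$, we deduce from \eqref{y} that
\[
\|\sigma\|_{p'}\leq C\big(r^{1+p/p'}+r^2\big)\leq Cr^p.
\]
Let $T=\big(\cS(\sigma^{p'})\big)^{1/p'}\in A(\D)$, taking the principal branch. Then $|\arg T|\leq\pi/(2p')$, and $|T|\geq\sigma$ on $\T$. Moreover,
\begin{equation}\label{T}
\int_\T|T|\leq C\int_\T\re T=CT(0)=C\|\sigma\|_{p'}\leq Cr^p.
\end{equation}
Define
\[
f_v=e^{-T/c_0}\hat f.
\]
By \eqref{push} and \eqref{viol}, $\mu(f_v)\leq\mu(f)<1$ at the points of $\T$ where $\mu(f)\geq1-\delta$. At the other points of $\T$, $\mu(f_v)\leq\mu(\hat f)<1$. Since $\Omega$ is convex, $f_v(\overline\D)\subset\Omega$.

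Finally, $|f_v-\hat f|\leq C\min\{1,|T|\}$. By \eqref{T}, the estimate \eqref{fv} passes from $\hat f$ to $f_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-3}]
We may assume that $\|\psi\|_{C^{1,1}(\overline\Omega)}\leq1$. Let $u=P\psi$, so that $|u|\leq1$.

We first note that $u$ is Lipschitz on $\{\mu\leq1-\delta\}$, by contracting discs towards an interior point (compare \cite{Bl00}). Choose $c>0$ so that the closed ball of radius $c$ about any point of this set lies in $\Omega$. Let $z,z'$ be points of the set with $t=|z'-z|/c\in(0,1]$, and let $q=z+(z'-z)/t\in\Omega$. If $f$ is a disc in $\Omega$ with centre $z$, then $(1-t)f+tq$ is a disc in $\Omega$ with centre $z'$. Theorem \ref{poletsky} gives $u(z')\leq u(z)+Ct$, as required.

Now let $f$ and $z$ be as in Lemma \ref{deform}. For a small vector $w\in\C^n$, put
\[
v=v(w)=w+\frac{Y_w(0)}{1-Y_z(0)}\,z.
\]
By \eqref{Y0}, $v$ is real linear in $w$, $|v|\leq C|w|$, and $v-Y_v(0)z=w$. The mean value property and \eqref{fv} then give
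\[
|f_v(0)-(z+w)|\leq C|w|^p.
\]
Using the Lipschitz bound for $u$, Taylor's formula for $\psi$, and \eqref{fv} again, we obtain
\begin{align*}
u(z+w)&\leq\int_\T\psi\circ f_v+C|w|^p\\
&\leq\int_\T\psi\circ f+\int_\T d\psi_f(v-Y_vf)+C|w|^p.
\end{align*}
The second integral in the last line is linear in $w$, so it cancels when we add the inequalities for $w$ and $-w$. Neither $C$ nor the admissible size of $w$ depends on $f$. Taking the infimum over $f$ in Theorem \ref{poletsky}, we conclude that
\[
u(z+w)+u(z-w)-2u(z)\leq C|w|^{1+\alpha}
\]
for $\mu(z)\leq1-3\delta$ and small $w$. Since $\delta$ can be taken arbitrarily small, the theorem follows from Lemma \ref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
Extend $\varphi$ to a function in $C^{1,1}(\overline\Omega)$ with norm $B\leq C\|\varphi\|_{C^{1,1}(\p\Omega)}$. Let $\xi\in\p\Omega$, with outer unit normal $\nu$, and let $R$ be the diameter of $\Omega$. The function $t(z)=\re\langle\xi-z,\nu\rangle$ satisfies $0\leq t\leq R$ on $\overline\Omega$. Hence
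\[
\varphi(\xi)+d\varphi_\xi(z-\xi)+B|z-\xi|^2+2nB\,t(z)\big(R-t(z)\big)
\]
is a harmonic majorant of $\varphi$ on $\overline\Omega$. It follows that $u(z)\leq\varphi(\xi)+CB|z-\xi|$. Choosing $\xi=z/\mu(z)$, or any $\xi$ if $z=0$, we get
\[
u\leq\psi:=\varphi+C'B(1-\mu^2).
\]
Thus $u\leq P\psi$. Conversely, $P\psi$ is a competitor in \eqref{PB}, because $\psi=\varphi$ on $\p\Omega$. So $u=P\psi$.

The function $\mu^2$ is homogeneous of degree two and belongs to $C^{1,1}(\overline\Omega)$. Hence $\|\psi\|_{C^{1,1}(\overline\Omega)}\leq CB$, and Theorem \ref{mt-3} applies.
\end{proof}

\appendix
\section{Some properties of the polynomial map}

We keep the notation of Section \ref{S3}. By \eqref{onX}, every $x\in K$ satisfies
\begin{equation}\label{onK}
\tfrac14\leq|x_j|^N\leq\tfrac94\quad\text{for all }j\geq0.
\end{equation}

\begin{lemma}\label{disc}
There is $\Phi\in A(\D)^m$ with $\Phi(\overline\D)\subset X$, $\Phi(0)=0$ and $\Phi'(0)=(1,0,\dots,0)$, which maps $\T$ homeomorphically onto $K$.
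\end{lemma}

\begin{proof}
For $|\zeta|\leq1$ and $|a|,|b|\leq\frac12$, let
\[
\Psi(\zeta;a,b)=a+\log\Big(1-\tfrac18\zeta^{N^m-N}e^{b-a}\Big),
\]
with the principal branch of the logarithm. Since $e/8<\frac12$, we have $|\Psi|\leq\frac32$, $|\p_a\Psi|\leq2$ and $|\p_b\Psi|\leq1$. By the contraction principle, there is $\eta\in A(\D)$ with $|\eta|\leq\frac12$ and
\begin{equation}\label{eta}
N\eta(\zeta)=\Psi\big(\zeta;\eta(\zeta^N),\eta(\zeta^{N^m})\big).
\end{equation}
Setting $\zeta=0$ gives $\eta(0)=0$. For $g(\zeta)=\zeta e^{\eta(\zeta)}$, equation \eqref{eta} implies
\[
g(\zeta^N)=g(\zeta)^N+\tfrac18g(\zeta^{N^m}).
\]
So the sequence $x_j=g(\zeta^{N^j})$ solves \eqref{rec}. Put
\[
\Phi(\zeta)=\big(g(\zeta),g(\zeta^N),\dots,g(\zeta^{N^{m-1}})\big).
\]
Then $\Phi(0)=0$ and $\Phi'(0)=(1,0,\dots,0)$. As $|g|<2$ on $\overline\D$ and $|g|>\frac12$ on $\T$, we have $\Phi(\overline\D)\subset X$ and $\Phi(\T)\subset K$.

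It remains to invert $\Phi$ on $K$. For $x\in K$, define
\[
\eps_j=\log\Big(1-\frac{x_{j+m}}{8x_{j+1}}\Big),\qquad \eta_j=\sum_{i\geq0}N^{-i-1}\eps_{j+i},\qquad \zeta_j=x_je^{-\eta_j}.
\]
By \eqref{onK}, $|\eps_j|\leq1$, and so $|\eta_j|\leq\frac12$. From $x_j^N=x_{j+1}e^{\eps_j}$ and $N\eta_j=\eps_j+\eta_{j+1}$, we get $\zeta_j^N=\zeta_{j+1}$. The numbers $|\zeta_j|$ are bounded away from $0$ and $\infty$, so $|\zeta_0|=1$. Moreover,
\[
N\eta_j=\Psi(\zeta_j;\eta_{j+1},\eta_{j+m}).
\]
By \eqref{eta}, the sequence $\eta(\zeta_j)$ satisfies the same relations. Hence
\[
\sup_j|\eta_j-\eta(\zeta_j)|\leq\frac3N\sup_j|\eta_j-\eta(\zeta_j)|,
\]
so the two sequences agree and $x=\Phi(\zeta_0)$. This proves that $\Phi(\T)=K$.

If $x=\Phi(\zeta)$ with $\zeta\in\T$, then $\eps_j=N\eta(\zeta^{N^j})-\eta(\zeta^{N^{j+1}})$ by \eqref{eta}. The series for $\eta_0$ telescopes to $\eta(\zeta)$, and so $\zeta_0=\zeta$. Thus $\Phi$ is injective on $\T$.
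\end{proof}

\begin{lemma}\label{deriv}
$(i)$ Let $V$ be as in Lemma \ref{start}, let $g\in C^\infty(\C^m)$, and let $l\geq0$. There is a constant $C$, independent of $i$, such that $|D^l(g\circ F^i)|\leq C\Lambda^{li}$ in $V_i$.

$(ii)$ For $x\in K$, $v\in\C^m$ and $j\geq0$, we have $|dF^{mj}_x(v)|_\infty\geq2^j|v|_\infty$.
\end{lemma}

\begin{proof}
$(i)$ We use the norm $\|v\|=\max_{0\leq j<m}\Lambda^{-j}|v_j|$. Choose $r>0$ so that $|x_0|^{N-1}\leq3$ in the $r$-neighbourhood of $\overline V$ for this norm. By \eqref{F},
\[
dF_x(v)=\big(v_1,\dots,v_{m-1},\,8(v_1-Nx_0^{N-1}v_0)\big).
\]
Since $\Lambda\leq N$, we have $8(\Lambda+3N)\leq32N=\Lambda^m$. Hence $\|dF_x(v)\|\leq\Lambda\|v\|$ in that neighbourhood. For $x\in V_i$, it follows by induction that $F^i$ maps the ball of radius $r\Lambda^{-i}$ about $x$ into the ball of radius $r$ about $F^i(x)$. Cauchy's estimates give $|D^qF^i(x)|\leq C_q\Lambda^{qi}$ for all $q\geq1$, and the chain rule yields the claim.

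$(ii)$ Continue the coordinates of $v$ by $dF^j_x(v)=(v_j,\dots,v_{j+m-1})$. Differentiating \eqref{rec}, we get
\[
Nx_j^{N-1}v_j=v_{j+1}-\tfrac18v_{j+m}.
\]
By \eqref{onK}, $|x_j|^{N-1}\geq\frac14$, and so $|v_j|\leq\frac12\max\{|v_{j+1}|,|v_{j+m}|\}$. Applying this for $j=m-1,\dots,0$ in turn gives $|v|_\infty\leq\frac12|dF^m_x(v)|_\infty$. The claim follows by iteration, since $F(K)\subset K$.
\end{proof}

\end{document}
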